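# A short proof of the four-solution theorem for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iannizzotto and Livrea proved that a fractional $p$-Laplacian equation with a small concave term and an asymmetric perturbation has two positive solutions, a negative solution and a nodal solution. We give a short proof that uses no extremal solutions and no Morse theory. After rescaling and truncation, the reaction lies between two nearby multiples of a pure power. Every nontrivial constant-sign solution then has energy below a negative mountain pass level, so a critical point at that level must change sign. Two of the six original hypotheses, and the restriction $p\ge2$, are not needed.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with $C^{1,1}$ boundary. Let $0<s<1$, $1<q<p$, $ps<N$ and $p^*=Np/(N-ps)$. For $\lambda>0$ consider

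$$
(-\Delta)^s_p\,u=\lambda|u|^{q-2}u+g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{1}
$$

Here $g$ is a Carathéodory function and $G(x,t)=\int_0^t g(x,\tau)\,d\tau$. We assume the following, uniformly for a.e. $x\in\Omega$.

- **(g1)** $|g(x,t)|\le C(1+|t|^{r-1})$ for some $r\in(p,p^*)$.
- **(g2)** $G(x,t)/t^p\to+\infty$ as $t\to+\infty$.
- **(g3)** $\liminf_{t\to+\infty}t^{-\beta}\big(g(x,t)t-pG(x,t)\big)\ge c_0$ for some $c_0>0$ and $\beta>\max\{q,\,N(r-p)/(ps)\}$.
- **(g4)** $g(x,t)=o(|t|^{p-1})$ as $t\to0$.

Put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Let $C^0_s$ be the space of $u\in C(\overline\Omega)$ such that $u/d^s$ extends continuously to $\overline\Omega$. The interior of its positive cone is

$$
P=\{u\in C^0_s:\ \inf\nolimits_\Omega u/d^s>0\}.
$$

A function is *nodal* if it takes both signs on sets of positive measure.

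**Theorem 1.** *Assume (g1)–(g4). There is $\tilde\lambda>0$ such that, for every $\lambda\in(0,\tilde\lambda)$, problem (1) has at least four nontrivial weak solutions: two in $P$, one in $-P$, and a nodal one in $C^0_s$.*

### Previous results

Iannizzotto and Livrea [IL, Theorem 4.6] proved this conclusion for $p\ge2$ under two further hypotheses. These are a nonresonance condition on $G$ at $-\infty$ and the sign condition $g(x,t)t\ge0$ near $t=0$.

Their proof is the only one I know of. It follows the scheme used for local operators in [MoMP, MaMP], and obtains the nodal solution in four stages.

1. A smallest positive and a biggest negative solution are constructed, using the sub-supersolution theory of [FI1] and a Brezis–Oswald comparison theorem proved by Picone's inequality.
2. These solutions are shown to be local minimizers of a truncated functional, using the equivalence of Sobolev and Hölder minimizers.
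3. A Morse-theoretic mountain pass theorem gives a critical point with a nontrivial first critical group.
4. All critical groups at $0$ are shown to vanish, so this critical point is not $0$.

The later paper [FI2] uses the same scheme for other reactions. In [FI1], a characterization of the second eigenvalue takes the place of Morse theory, but extremal solutions are still used.

### What is new

The main contribution is the proof, which needs none of these four stages. A single energy inequality, (6) below, shows that the mountain pass solution is nonzero and changes sign. The only existence tools are direct minimization and the ordinary mountain pass theorem.

As a by-product, the two extra hypotheses of [IL] disappear. The range $1<p<2$ is also covered, because the boundary regularity needed there is now known [IM].

Several ingredients are classical.

- The scaling argument in Lemma 2 is Krasnosel'skii's argument for concave operators [Kr].
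- A mountain pass between the two ground states of an odd sublinear problem appears in [BMPTW]. There the positive solution is unique. We have no uniqueness, and the energy inequality replaces it.
- Small non-odd perturbations of sublinear equations are studied in [Ka].
- The second positive solution comes from the usual concave–convex geometry [ABC] and the compactness argument of Costa and Magalhães [CM], as in [IL]. We only shorten that part.

## 2. Standard facts

Let $X=W^{s,p}_0(\Omega)$ be the space of $u\in L^p(\mathbb R^N)$ that vanish outside $\Omega$ and satisfy

$$
\|u\|^p=\iint_{\mathbb R^N\times\mathbb R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy<\infty .
$$

It is reflexive. It embeds in $L^k(\Omega)$ for $1\le k\le p^*$, compactly if $k<p^*$. We write $\|\cdot\|_k$ for the $L^k$ norm and $t^+=\max\{t,0\}$.

The operator $A=(-\Delta)^s_p:X\to X^*$ is the derivative of $\|u\|^p/p$. With $j(t)=|t|^{p-2}t$,

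$$
\langle Au,\varphi\rangle=\iint\frac{j(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy .
$$

It is odd and $(p-1)$-homogeneous. Inequalities in $X^*$ are tested on nonnegative functions.

For a Carathéodory function $f$ with the growth in (g1), set

$$
F(x,t)=\int_0^tf(x,\tau)\,d\tau,\qquad E_f(u)=\frac{\|u\|^p}{p}-\int_\Omega F(x,u)\,dx,\qquad f_+(x,t)=f(x,t^+).
$$

**(S1) Variational setting** [ILPS, §2.1 and Proposition 2.1]. The functional $E_f$ is $C^1$ and sequentially weakly lower semicontinuous. Its critical points are the weak solutions of $Au=f(x,u)$. Every bounded sequence with $E_f'(u_n)\to0$ has a convergent subsequence.

**(S2) Mountain pass theorem** [E, Chapter IV, §1]. Let $e_0,e_1\in X$, and let $c=\inf_\gamma\max_\gamma E_f$, the infimum being over all continuous paths from $e_0$ to $e_1$. If $c>\max\{E_f(e_0),E_f(e_1)\}$, there is a sequence with

$$
E_f(u_n)\to c,\qquad (1+\|u_n\|)\,E_f'(u_n)\to0 .
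$$

If this sequence is bounded, then $c$ is a critical value by (S1).

**(S3) Weak comparison** (cf. [LL, Lemma 9]). If $u,v\in X$ and $\langle Au-Av,(u-v)^+\rangle\le0$, then $u\le v$.

Indeed, put $z=(u-v)^+$. Since $j$ is strictly increasing, the integrand of $\langle Au-Av,z\rangle$ is nonnegative, and it is positive where $z(x)\ne z(y)$. So $z$ is constant a.e., hence zero.

In particular, $Au\le Av$ implies $u\le v$. Also, if $f(x,0)=0$, every critical point $v$ of $E_{f_+}$ is nonnegative (take $u=0$), and so solves $Av=f(x,v)$.

**(S4) Regularity and Hopf's lemma.** Every solution of $Au=f(x,u)$ lies in $C^0_s$. If moreover $u\ge0$, $u\neq0$ and $f(x,u)\ge-Cu^{p-1}$, then $u\in P$.

Boundedness is [CMS, Theorem 3.3]. Boundary regularity is [IMS, Theorem 1.1] for $p\ge2$ and [IM, Theorem 1.1] for all $p>1$. For Hopf's lemma see [DQ] and [IMP, Theorem 2.6]. These statements are collected, for all $p>1$, in [ISV, §2.1]. They assert nothing about existence, and [IL] also takes them from the literature to place its solutions in $C^0_s$ and $\pm P$.

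## 3. Reactions close to a pure power

**Lemma 2.** *Let $a>0$, $u\in X\cap C^0_s$ and $v\in X\cap P$. If $Au\le a(u^+)^{q-1}$ and $Av\ge av^{q-1}$, then $u\le v$.*

*Proof.* The number $\tau=\sup_\Omega u/v$ is finite. Suppose $\tau>1$, and put $\theta=(q-1)/(p-1)<1$. Then

$$
Au\le a\tau^{q-1}v^{q-1}\le\tau^{q-1}Av=A(\tau^\theta v).
$$

By (S3), $u\le\tau^\theta v$. Hence $\tau\le\tau^\theta$, a contradiction. ∎

Consider the model functional

$$
I(u)=\frac{\|u\|^p}{p}-\frac{\|u\|_q^q}{q}.
$$

Since $q<p$, it is coercive and attains a minimum $m<0$. We have $I(|u|)\le I(u)$. The inequality is strict for nodal $u$, because $\big||u(x)|-|u(y)|\big|<|u(x)-u(y)|$ whenever $u(x)u(y)<0$. So no minimizer is nodal, and we may fix a minimizer $w\ge0$. By (S1) and (S4),

$$
Aw=w^{q-1},\qquad w\in P,\qquad m=\Big(\frac1p-\frac1q\Big)\|w\|_q^q .
$$

The closed hyperplane $Z=\{u\in X:\int_\Omega u\,dx=0\}$ separates $w$ from $-w$, and $I$ attains a minimum $m_0$ on it. Every element of $Z$ is zero or nodal, so $m<m_0\le0$.

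For $b>1$ put

$$
\kappa=b^{p-q},\qquad \ell=\Big(\frac\kappa p-\frac1q\Big)\|w\|_q^q .
$$

As $b\downarrow1$ we have $\ell\downarrow m$ and $b^pm_0\to m_0$. We can therefore **fix** $b>1$ such that

$$
m<\ell<b^pm_0\le0. \tag{2}
$$

**Proposition 3.** *Let $f$ be a Carathéodory function with*

$$
|t|^q\le f(x,t)\,t\le\kappa|t|^q\qquad\text{for a.e. }x\in\Omega\text{ and all }t\in\mathbb R. \tag{3}
$$

*Then every solution of $Au=f(x,u)$ satisfies $|u|\le bw$. There are solutions $u_1\in P$ and $u_2\in-P$, and a nodal solution $u_3\in C^0_s$, with $E_f(u_i)<0$ for $i=1,2,3$.*

*Proof.* By (3) and continuity, $f(x,0)=0$ and $|t|^q/q\le F(x,t)\le\kappa|t|^q/q$. Hence $E_f$ and $E_{f_+}$ are coercive, and

$$
b^pI(u/b)\le E_f(u)\le I(u)\qquad(u\in X). \tag{4}
$$

Condition (3) is preserved when $f(x,t)$ is replaced by $-f(x,-t)$. So statements about nonnegative solutions have counterparts for nonpositive ones.

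*Step 1: the bound.* Every solution lies in $C_s^0$ and satisfies $A(\pm u)\le\kappa((\pm u)^+)^{q-1}$. Also $A(bw)=\kappa(bw)^{q-1}$. Lemma 2 gives $\pm u\le bw$.

*Step 2: constant-sign solutions exist.* Let $u_1$ minimize $E_{f_+}$. By (S3) it is a nonnegative solution, and

$$
E_f(u_1)=E_{f_+}(u_1)\le E_{f_+}(w)=E_f(w)\le m<0.
$$

So $u_1\ne0$, and $u_1\in P$ by (S4). We obtain $u_2$ symmetrically.

*Step 3: all of them have low energy.* Let $u\neq0$ be any solution of constant sign. Then $A|u|\ge|u|^{q-1}$, and $|u|\in P$ by (S4). Lemma 2 gives $|u|\ge w$. Since $\|u\|^p=\int_\Omega f(x,u)u\,dx$, and since $\kappa/p-1/q<0$ by (2),

$$
E_f(u)=\int_\Omega\Big(\frac{f(x,u)u}{p}-F(x,u)\Big)dx\le\Big(\frac\kappa p-\frac1q\Big)\|u\|_q^q\le\ell. \tag{5}
$$

*Step 4: the nodal solution.* Let $c$ be the mountain pass level of $E_f$ between $w$ and $-w$. Every path between these points meets $Z$, so (4) gives $c\ge b^pm_0$.

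To see that $c<0$, take $z\in X$ linearly independent of $w$. The arc $K=\{w\cos t+z\sin t:0\le t\le\pi\}$ is compact and avoids $0$. As $q<p$, we have $I<0$ on $\delta K$ for some small $\delta\in(0,1)$. Also $I(\pm tw)\le t^qm<0$ for $0<t\le1$. Thus $E_f\le I<0$ along the path formed by the segment $[w,\delta w]$, the arc $\delta K$ and the segment $[-\delta w,-w]$. Altogether,

$$
E_f(\pm w)\le m<\ell<b^pm_0\le c<0. \tag{6}
$$

By (S2) and coercivity, there is a solution $u_3$ with $E_f(u_3)=c$. It is nonzero because $c<0$. By (5), it is nodal because $c>\ell$. ∎

## 4. Proof of Theorem 1

Write $h(x,t)=\lambda|t|^{q-2}t+g(x,t)$ and $\Phi=E_{h_+}$. By (g4), $h(x,0)=g(x,0)=0$.

### Three small solutions

Set

$$
\varepsilon=\frac{\kappa-1}{2},\qquad M=b\|w\|_\infty,\qquad T(t)=\max\{-M,\min\{t,M\}\}.
$$

None of these depends on $\lambda$. Define $\mu>0$ by $\lambda=(1+\varepsilon)\mu^{p-q}$, and let

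$$
f(x,t)=(1+\varepsilon)|t|^{q-2}t+\mu^{1-p}g(x,\mu T(t)).
$$

As $\lambda\to0$ we have $\mu M\to0$. So for all small $\lambda$, (g4) gives

$$
\mu^{1-p}|g(x,\mu T(t))|\le\varepsilon M^{q-p}|T(t)|^{p-1}\le\varepsilon|t|^{q-1}\qquad(t\in\mathbb R).
$$

Thus $f$ satisfies (3), and Proposition 3 provides $u_1,u_2,u_3$ with $|u_i|\le M$.

For $|t|\le M$ we have $\mu^{p-1}f(x,t)=h(x,\mu t)$. By homogeneity of $A$, problem (1) is solved by $\mu u_1\in P$, by $\mu u_2\in-P$, and by the nodal function $\mu u_3\in C^0_s$. Moreover,

$$
\Phi(\mu u_1)=\mu^pE_f(u_1)<0. \tag{7}
$$

### A second positive solution

We find a critical point of $\Phi$ with positive energy.

*Geometry.* By (g1) and (g4), for each $\eta>0$ there is $C_\eta$ with

$$
|g(x,t)|\le\eta|t|^{p-1}+C_\eta|t|^{r-1}. \tag{8}
$$

Taking $\eta$ small, we obtain, with $C$ independent of $\lambda$,

$$
\Phi(u)\ge\frac{\|u\|^p}{2p}-C\|u\|^r-C\lambda\|u\|^q. \tag{9}
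$$

Fix $\rho>0$ with $\rho^p/(2p)>C\rho^r$. Then $\inf_{\|u\|=\rho}\Phi>0$ for all small $\lambda$. Fix such a $\lambda$.

By (g1) and (g2), for each $L$ we have $G(x,t)\ge Lt^p-C_L$ for $t\ge0$. Hence $\Phi(tw)\to-\infty$ as $t\to+\infty$. Apply (S2) with endpoints $0$ and $tw$, for $t$ large. It gives a sequence with

$$
\Phi(v_n)\to c_+>0,\qquad(1+\|v_n\|)\,\Phi'(v_n)\to0 .
$$

*Boundedness.* Put $z_n=v_n^+$. Since $\langle\Phi'(v_n),v_n\rangle\to0$,

$$
\begin{aligned}
C&\ge p\Phi(v_n)-\langle\Phi'(v_n),v_n\rangle\\
&=\int_\Omega\Big(g(x,z_n)z_n-pG(x,z_n)-\lambda\Big(\frac pq-1\Big)z_n^q\Big)dx\ \ge\ \frac{c_0}{2}\|z_n\|_\beta^\beta-C'.
\end{aligned}
$$

The last step uses (g3) and $\beta>q$ where $z_n$ is large, and (g1) elsewhere. So $(z_n)$ is bounded in $L^\beta(\Omega)$.

The condition $\beta>N(r-p)/(ps)$ says that $(r-p)/\beta+p/p^*<1$. Choose $\nu\in(0,p)$ so close to $p$ that $(r-\nu)/\beta+\nu/p^*<1$. By (g1) and Hölder's inequality on the bounded set $\Omega$,

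$$
\begin{aligned}
\|v_n\|^p&=\int_\Omega h(x,z_n)z_n\,dx+o(1)\le C+C\int_\Omega z_n^{r-\nu}z_n^\nu\,dx\\
&\le C+C\|z_n\|_\beta^{r-\nu}\|z_n\|_{p^*}^\nu\le C+C\|v_n\|^\nu .
\end{aligned}
$$

As $\nu<p$, the sequence $(v_n)$ is bounded.

*Conclusion.* By (S2), $\Phi$ has a critical point $v$ with $\Phi(v)=c_+>0$. By (S3), $v$ is a nonnegative, nonzero solution of (1). It is bounded by (S4), so (8) gives $h(x,v)\ge-Cv^{p-1}$. Hence $v\in P$, again by (S4). Finally, $v\ne\mu u_1$ by (7).

For all sufficiently small $\lambda>0$, the four solutions are therefore $\mu u_1$, $v$, $\mu u_2$ and $\mu u_3$. ∎
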